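\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem*{theo3}{Theorem 3}
\newtheorem*{theo4}{Theorem 4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[theo]
\theoremstyle{definition}
\newtheorem{ex}{Example}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The regularity of scrolls and their multisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Eisenbud--Goto bound $\reg(X)\le d-e+1$ for scrolls $X$ of
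degree $d$, dimension $n$ and codimension $e$ over a curve of any genus.
It holds in any characteristic and allows isolated singularities. For
smooth complex scrolls we give a finer bound and determine the cases of
equality. We then show that a regularity of at least $(2d+n+8)/3$ is
always computed by a line, which is either a multisecant line or a line
contained in $X$. The coefficient $2/3$ is optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^r$ be a nondegenerate variety of dimension $n$,
codimension $e=r-n$ and degree $d$. It is \emph{$k$-regular} if
$$H^q(\P^r,\I_X(k-q))=0\qquad\text{for all }q\ge1,$$
and its Castelnuovo--Mumford regularity $\reg(X)$ is the smallest such $k$.

When $X$ is $k$-regular, $\I_X(k)$ is globally generated. We call
\emph{order} of a line $L$ the least $k$ such that $\I_X\otimes\O_L(k)$ is
globally generated, and we write $\ell(X)$ for the largest order of a line.
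Thus $\ell(X)\le\reg(X)$. If $L\not\subset X$, the order is the length of
$X\cap L$. If $X$ is smooth and $L\subset X$, it is the largest degree of a
summand of the restricted normal bundle $N_X|_L$. An \emph{extremal secant
line} is a line of order $d-e+1$ not contained in $X$.

The regularity conjecture of Eisenbud and Goto \cite{EG} is the inequality
$\reg(X)\le d-e+1$. It holds for curves \cite{GLP} and smooth complex
surfaces \cite{L}. It fails for singular varieties \cite{MP}, even for
surfaces \cite{HK}. For curves, Gruson, Lazarsfeld and Peskine also
classified the cases of equality, and they suggested that a regularity
larger than about $2d/3$ should always come from a multisecant line.

Bertin \cite{B} classified the smooth varieties having an extremal secant
line, and stated the conjectured bound for smooth scrolls over a curve of
any genus $g$. Niu and Park \cite{NP} observed that her proof is valid only
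for $g=0$, a case also treated in \cite{KP}. They proved
$$\reg(X)\le d-e+1+g(e-1),$$
a bound later recovered by Rathmann \cite{R}. As for equality, it was
expected \cite{B2} that, with few exceptions, a smooth variety of
regularity $d-e+1$ has an extremal secant line. Brodmann, Lee, Park and
Schenzel \cite{BLPS} found many smooth rational surfaces for which this
fails. We show that for scrolls the expectation becomes correct once lines
inside $X$ are counted, and that it stays correct far below the maximal
regularity.

\textbf{Conventions and notations:}
Projective bundles parametrize quotients. Let $C$ be a smooth projective
curve of genus $g$ with canonical bundle $\omega$. Let $E$ be a vector
bundle on $C$ of rank $n\ge2$ and degree $d$, generated by a subspace
$V\subset H^0(E)$ of dimension $r+1\ge n+2$. We have morphisms
$\pi\colon\P(E)\to C$ and $\nu\colon\P(E)\to\P(V)=\P^r$. The image $X$ of
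$\nu$ is a \emph{scroll} if $\nu$ is finite and birational onto $X$. It is
a \emph{smooth scroll} if $\nu$ is an embedding, and it has \emph{isolated
singularities} if $\nu$ is an embedding over the complement of a finite
set. In Theorem~1 and Section~2 the ground field is any algebraically
closed field. Elsewhere it is $\mathbb C$, and we assume $e\ge2$, which
among smooth scrolls excludes only the quadric surface.

Our first result is the regularity conjecture for scrolls.

\begin{theo1}
A scroll with at most isolated singularities, over a curve of any genus,
satisfies $\reg(X)\le d-e+1$.
\end{theo1}

The bound fails for scrolls singular along a curve (Example~1).

Let $F$ be the dual of the kernel of $V\otimes\O_C\to E$. In Section~3 we
attach to $F$ a \emph{type} $m_1\ge\dots\ge m_{e+1}\ge1$ with
$\sum m_i=d$. For $g=0$ it is the splitting type.

\begin{theo2}
A smooth scroll satisfies $\reg(X)\le m_1+m_2$. If $g\ge1$, then
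$$\reg(X)\le d-e+1-\min\{e-1,\ g+n-3\}.$$
\end{theo2}

This leads to the cases of equality in Theorem~1.

\begin{theo3}
A smooth scroll has regularity $d-e+1$ if and only if either $d\le e+2$, or
$g=0$ and there is a line of order $d-e+1$.
\end{theo3}

Finally, lines account for every large value of the regularity.

\begin{theo4}
If a smooth scroll satisfies $\reg(X)\ge(2d+n+8)/3$, then
$\reg(X)=\ell(X)$.
\end{theo4}

For each $n\ge 2$ and all large $d$ there are smooth scrolls with
$\reg(X)\ge(2d-4n+2)/3$ and $\ell(X)\le2n+2$ (Example~3). So the threshold
is optimal up to a term depending only on $n$. We do not determine the best
such term.

\section{Scrolls with isolated singularities}

Let $M=\ker(V\otimes\O_C\to E)$, so that $F=M^*$ has rank $e+1$ and degree
$d$. The subvariety $\P(E)\subset C\times\P^r$ is the zero scheme of
$M\boxtimes\O(-1)\to\O$, and it is resolved by the Koszul complex of this
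map. We identify a point $x\in\P^r$ with a vector of $V^*$, hence with a
section of $F$. The zero scheme of this section is $\nu^{-1}(x)$. In
particular $\nu$ is an embedding exactly when no $x$ vanishes on a divisor
of degree $2$. For a linear space $L\subset\P^r$ we write
$\hat L\subset V^*$ for the corresponding vector space.

Three elementary facts are used throughout.

\begin{enumerate}
\item[(A)] A general line bundle $A$ on $C$ with $\chi(A)\ge0$ has
$H^1(A)=0$. It is base point free if $\chi(A)\ge2$, and defines an
immersion if $\chi(A)\ge3$.

\item[(B)] Every quotient bundle $F'\ne0$ of $F$ is filtered by line
bundles of positive degree (compare \cite[Lemma 1.7]{GLP}). Indeed $F'$ is
globally generated, and it is not trivial because $H^0(M)=0$. So it has a
nonzero section with a zero, and one concludes by induction on the rank.

\item[(C)] Call a vector bundle $\mathcal T$ on $\P(E)$ \emph{fiberwise
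$k$-regular} if it is $k$-regular on each fiber of $\pi$. By the Leray
spectral sequence, $H^q(\mathcal T(l))=0$ in this case for $q\ge2$ and
$l+q\ge k+1$. Fiberwise regularity is subadditive under tensor products
\cite[\S1.8]{PAG}.
\end{enumerate}

\begin{theo}
A scroll with at most isolated singularities satisfies $\reg(X)\le d-e+1$.
\end{theo}

We start from the linear presentation used in \cite{GLP}, \cite{B} and
\cite{NP}. Its Eagon--Northcott complex has homology along $X$, which can
be ignored only when $X$ is a curve. We compute this homology and see that
(C) applies to it.

For a line bundle $A$ on $C$, put
$W=H^0(M\otimes A)\subset V\otimes H^0(A)$, and let
$$u\colon W\otimes\O_{\P^r}(-1)\longrightarrow H^0(A)\otimes\O_{\P^r}$$
be the natural map.

\begin{lem}\label{pres}
Let $M'\subset M$ be a subbundle, and $M'\wedge M$ the image of
$M'\otimes M$ in $\wedge^2M$. Assume
$H^1(M\otimes A)=H^1((M'\wedge M)\otimes A)=0$. Then
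$\coker u\to\nu_*\pi^*A$ is an isomorphism outside the linear space of
those $x$ that vanish identically on $M'$.
\end{lem}

\begin{proof}
Let $f\colon C\times\P^r\to\P^r$ be the projection, $\I$ the ideal of
$\P(E)$, and $\mathcal S$ the kernel of $M\boxtimes\O(-1)\to\I$. The
functor $R^1f_*$ is right exact, so $R^1f_*(\I\otimes A)=0$ and our map is
surjective. It is injective wherever $R^1f_*(\mathcal S\otimes A)=0$.

The Koszul map $(M'\wedge M)\boxtimes\O(-2)\to\mathcal S$ is surjective at
$(y,x)$ if $x$ is nonzero on $M'_y$. So the support of its cokernel is
finite over the complement of the linear space. On this complement
$R^1f_*(\mathcal S\otimes A)=0$.
\end{proof}

\begin{lem}\label{EN}
Let $X$ have at most isolated singularities, and let $A$ be base point free
with $a=h^0(A)\ge2$. If $\coker u\to\nu_*\pi^*A$ is an isomorphism outside
a finite set, then $X$ is $a$-regular.
\end{lem}

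\begin{proof}
Let $\phi\colon C\to\P^{a-1}$ be defined by $A$. Regard $W$ as a space of
forms of bidegree $(1,1)$ on $\P^r\times\P^{a-1}$. The direct image on
$\P^r$ of their Koszul complex is the Eagon--Northcott complex
$\mathcal L_\bullet$ of $u$ \cite[Appendix B.2]{PAG}. Here
$\mathcal L_0=\O$, the term $\mathcal L_i$ is a sum of copies of
$\O(1-a-i)$ for $i\ge1$, and the image of $\mathcal L_1$ is the ideal
$\mathcal J$ of maximal minors of $u$.

Let $\mathcal U\subset\P^r$ be the complement of a finite set, such that
over $\mathcal U$ the map $\nu$ is an embedding and $\coker u=\pi^*A$. On
$\mathcal U$ we have $\mathcal J=\I_X$. So $\mathcal J$ has finite colength
in $\I_X$, and it suffices to show that $\mathcal J$ is $a$-regular.
Cutting $\mathcal L_\bullet$ into short exact sequences, we are reduced to
\begin{equation}\label{hom}
H^{q+i}\bigl(\HH_i(\mathcal L_\bullet)(a-q)\bigr)=0\qquad(q,i\ge1).
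\end{equation}
These groups have degree at least $2$, so they depend only on
$\HH_i(\mathcal L_\bullet)|_{\mathcal U}$.

Over $\mathcal U$, the zero scheme of $W$ is $\P(\coker u)$, which is the
image of the embedding $(\nu,\phi\pi)$. It is smooth. Hence
$\HH_i(\mathcal L_\bullet)=\wedge^i\mathcal N\otimes\pi^*A^{-i}(-i)$ there,
where $\mathcal N$ is the kernel of the surjection from $W\otimes\O$ onto
the conormal bundle twisted by $\O(1,1)$. This surjection is induced by the
differential
$$W\otimes\O_{\P(E)}\longrightarrow
\bigl(\nu^*\Omega_{\P^r}\oplus\pi^*\phi^*\Omega_{\P^{a-1}}\bigr)
\otimes\pi^*A(1).$$
The first component is the pull back of the evaluation
$W\otimes\O_C\to M\otimes A$, whose kernel we call $W'$. The twisted
conormal bundle meets the second summand in $\pi^*N'(1)$, where
$N'=\ker(\phi^*\Omega_{\P^{a-1}}\to\omega)\otimes A$ has rank $b\le a-1$.
Thus $\mathcal N$ is the kernel of a map
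$$\pi^*W'\longrightarrow\pi^*N'(1),$$
defined on all of $\P(E)$ and surjective over $\mathcal U$.

A Koszul complex of the transposed map is a complex on $\P(E)$ with terms
$$\pi^*\bigl(\wedge^{b+i+s}W'\otimes(S^sN')^*\otimes\det N'^*\otimes A^{-i}
\bigr)(-b-i-s),\qquad s\ge0,$$
which over $\mathcal U$ is a left resolution of
$\HH_i(\mathcal L_\bullet)$. Its $s$-th term is fiberwise
$(a-1+i+s)$-regular. By (C), this term twisted by $\O(a-q)$ has no
$H^{q+i+s}$. This proves \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Filter $F$ as in (B). The $e+1$ degrees are positive with sum $d$, so any
two of them add up to at most $d-e+1$. By (A), a general $A$ with
$\chi(A)=d-e+1$ is base point free and satisfies
$H^1(A)=H^1(M\otimes A)=H^1(\wedge^2M\otimes A)=0$. Apply Lemma~\ref{pres}
with $M'=M$; the linear space is empty because $\nu$ is finite. Then apply
Lemma~\ref{EN}.
\end{proof}

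\begin{ex}
Take $C=\P^1$ and $E=\O(5)\oplus\O(b)$ with $b\ge7$. Let $V=V_1\oplus V_2$,
where $V_1\subset H^0(\O(5))$ is a general pencil, defining
$f\colon C\to\P^1$, and $V_2\subset H^0(\O(b))$ is a general net. We obtain
a surface scroll $X\subset\P^4$ of degree $b+5$. Its ideal is bigraded, and
the part of bidegree $(k,j)$ is $H^0(K_j(k))$, where
$$K_j=\ker\bigl(S^jV_2\otimes\O_{\P^1}\to f_*\O(jb)\bigr).$$

For $j=2$ this map is surjective. Indeed the restriction of $V_2$ to a
fiber of $f$ can be prescribed freely. Five vectors in a $3$-dimensional
space impose independent conditions on conics unless two are dependent or
four are coplanar, which happens in codimension $2$. On each of the
finitely many nonreduced fibers, the failure is a proper closed condition.

Hence $K_2=\O(4-2b)$, and $K_0=K_1=0$ because $K_2$ has rank one. So the
ideal has a minimal generator of degree $2b-2>b+4=d-e+1$.
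\end{ex}

\section{A finer bound for smooth scrolls}

From now on $X=\P(E)$ is a smooth complex scroll, with conormal bundle
$N^*$. Let $\psi(j)=h^0(F\otimes\xi)$ for a general line bundle $\xi$ with
$\chi(\xi)=-j$. By duality, $\psi(j)=h^1(M\otimes A)$ for a general $A$
with $\chi(A)=j$. We write $z_+=\max(z,0)$.

\begin{prop}\label{type}
There are integers $m_1\ge\dots\ge m_{e+1}\ge1$ with sum $d$, the
\emph{type} of $F$, such that for a general $A$ with $\chi(A)=j$
$$h^1(M\otimes A)=\sum(m_i-j)_+,\qquad h^0(M\otimes A)=\sum(j-m_i)_+.$$
If $m_t\ge m_{t+1}+2$, then $F$ has a subbundle of rank $t$ and degree
$m_1+\dots+m_t$.
\end{prop}

\begin{proof}
Let $F_\xi\subset F$ be the subbundle generically generated by the maps
$\xi^{-1}\to F$, and let $\rho(j)$ be its rank for general $\xi$. Imposing
vanishing at a general point $p$ gives $\psi(j)-\psi(j+1)=\rho(j)$. Since
$F_{\xi(-p)}\subset F_\xi$, the function $\rho$ is nonincreasing, and it
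goes from $e+1$ to $0$. Define the $m_i$ by $\rho(j)=\#\{i:m_i>j\}$. This
gives the first formula. Riemann--Roch then gives $\sum m_i=d$ and the
second formula. For $j=1$ the map $V\otimes H^0(A)\to H^0(E\otimes A)$ is
injective, so all $m_i\ge1$.

Suppose $m_t\ge m_{t+1}+2$ and take $j=m_{t+1}$. Then
$\rho(j)=\rho(j+1)=t$, so $F_\xi=F_{\xi(-p)}=F_{\xi(p'-p)}$ for general
$\xi,p,p'$. Repeating this $g$ times shows that $F_\xi$ is the same bundle
$F'$ for all general $\xi$. Apply the first paragraph to $F'$. All entries
of its type exceed $j$, so $\deg F'=\psi(j)+tj=m_1+\dots+m_t$.
\end{proof}

\begin{theo}
A smooth scroll satisfies $\reg(X)\le m_1+m_2$. If $g\ge1$, then
$\reg(X)\le d-e+1-\min\{e-1,\ g+n-3\}$.
\end{theo}

For rational curves the first bound comes from \cite{GLP}; see \cite{Lv}.
As Noma does for curves \cite{N}, we use a line bundle with few sections
and allow generators in two degrees. We then treat a determinant as a
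summand of a tensor power, a device used for vector bundles in \cite{L}.

A bounded complex $\mathcal F$ on $\P^r$ will be called $k$-regular if its
hypercohomology satisfies $H^q(\mathcal F(k-q))=0$ for $q\ge1$. A
$c$-regular sheaf has a resolution whose $i$-th term is a sum of copies of
$\O(-c-i)$ \cite[\S1.8]{PAG}. So its derived tensor product with a
$k$-regular complex is $(k+c)$-regular. We write $\mathcal F^{\otimes t}$
for the \emph{derived} tensor power, and $\Lambda^t\mathcal F$ for its
alternating direct summand.

\begin{lem}\label{det}
Let $A$ be base point free and $\A=\pi^*A$. Let
$G=H^0(A)\otimes\O_{\P^r}\oplus\O_{\P^r}(-1)^h$ have rank $a$, and let $\Z$
be the kernel of a map $G\to\A$ extending the evaluation. For $q\ge1$, the
map
$$H^q\bigl(\Lambda^a\Z(l)\bigr)\longrightarrow
H^q\bigl(\I_X\otimes\det G(l)\bigr)$$
induced by the determinant is surjective in each of the following cases:
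\begin{enumerate}
\item $l+q\ge2a$;
\item $h=0$, $A$ defines an immersion, and $l+q\ge a+n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal M=\ker(G|_X\to\A)$. On a fiber it is
$\O^{a-h-1}\oplus\O(-1)^h$. Let $\Z_p$ be the image of $\wedge^p\Z$ in
$\wedge^pG$. Locally $\Z=\I_X\oplus\O^{a-1}$. Therefore
$\Z_a=\I_X\otimes\det G$, and
$$\mathcal Q_p:=\wedge^pG/\Z_p\simeq\wedge^{p-1}\mathcal M\otimes\A.$$
Let $\Z\Z_p$ be the image of $\Z\otimes\Z_p$ in $G\otimes\wedge^pG$.
Multiplication maps $\Z\Z_p$ to $\Z_{p+1}$, and comultiplication divided by
$p+1$ is a section of this map. The homology sheaves of the fiber of
$\Z\Lt\Z_p\to\Z\Z_p$ are
$$\mathcal T_i=\Tor_{i+2}(\A,\mathcal Q_p)
=\wedge^{i+2}N^*\otimes\A\otimes\mathcal Q_p,\qquad i\ge0.$$
We claim that, for $1\le p<a$ and $s=a-p-1$,
\begin{equation}\label{tor}
H^{q+1+i}\bigl(\Z^{\otimes s}\Lt\mathcal T_i(l)\bigr)=0\qquad(i\ge0).
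\end{equation}
Granting this, $H^q(\Z^{\otimes(s+1)}\Lt\Z_p(l))$ surjects onto
$H^q(\Z^{\otimes s}\Lt\Z_{p+1}(l))$. The composite of these surjections is
induced by the determinant $\Z^{\otimes a}\to\Z_a$, which factors through
$\Lambda^a\Z$. The lemma follows.

The homology sheaves of $\Z\Lt\O_X$ are vector bundles on $X$. They are
$\HH_0=\Z|_X$, an extension of $\mathcal M$ by $N^*\otimes\A$, and
$\HH_k=\wedge^{k+1}N^*\otimes\A$ for $k\ge1$. So \eqref{tor} follows from
the vanishing of
\begin{equation}\label{tor2}
H^{q+1+i+I}\bigl(\HH_{k_1}\otimes\dots\otimes\HH_{k_s}\otimes
\mathcal T_i(l)\bigr),\qquad I=k_1+\dots+k_s.
\end{equation}
The embedding $X\subset C\times\P^r$ gives an exact sequence
\begin{equation}\label{conormal}
0\to N^*\to\pi^*M(-1)\to\pi^*\omega\to0.
\end{equation}
On a fiber, $N^*(1)$ is therefore the sum of $\Omega(1)$ and a trivial
bundle. Hence $\wedge^kN^*$ is fiberwise $(k+1)$-regular. It follows that
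$\HH_k$ is fiberwise $(k+2)$-regular and $\mathcal T_i$ is fiberwise
$(i+p+2)$-regular. The tensor product in \eqref{tor2} is then fiberwise
$(2a-p+i+I)$-regular, and (C) settles case (1).

In case (2), $\mathcal T_i$ is fiberwise $(i+3)$-regular. Moreover $\HH_0$
is fiberwise $1$-regular. To see this, view a local section of $\Z$ as a
section of $A\boxtimes\O$ vanishing on $X\subset C\times\P^r$, and take its
differential. This gives a map $\HH_0\to\pi^*(M\otimes A)(-1)$ extending
the inclusion of $N^*\otimes\A$. The induced map
$\mathcal M\to\pi^*(\omega\otimes A)$ is pulled back from $C$, and it is
surjective because $A$ defines an immersion. So $\HH_0$ is an extension of
$\pi^*(M\otimes A)(-1)$ by a bundle pulled back from $C$.

For reasons of dimension, \eqref{tor2} vanishes unless $I\le n-2$. In that
case at most $n-2$ of the $k_j$ are nonzero, so the tensor product is
fiberwise $(s+I+i+n+1)$-regular. Since $s\le a-2$, (C) applies.
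\end{proof}

\begin{proof}[Proof of Theorem 2]
If $m_2=1$, then $m_1+m_2=d-e+1$ and Theorem~1 applies. Otherwise take $A$
general with $\chi(A)=m_2$. The sheaf $\A$ is $1$-regular by (A) and (C).
The cokernel of $V\otimes H^0(A)\to H^0(\A(1))$ is $H^1(M\otimes A)$, of
dimension $h=m_1-m_2$. So we can choose $G\to\A$ as in Lemma~\ref{det},
with $a=m_1$, such that $H^0(G(1))\to H^0(\A(1))$ is surjective. Then $\Z$
is $2$-regular, and $\Lambda^a\Z$ is $2a$-regular. By the lemma $\I_X(-h)$
is $2a$-regular. Hence $\reg(X)\le2a-h=m_1+m_2$.

Now let $g\ge1$, and let $b$ be the number of $m_i$ equal to $1$. Then
$b=h^0(M\otimes A)$ for $A=\O(D)$, with $D$ general effective of degree
$g+1$. Let $s,s'$ be a basis of $H^0(A)$, where $s$ has divisor $D$. In a
relation $vs'+v's=0$ with $v,v'\in V$, the section $v$ vanishes on $D$ and
determines $v'$. Two points of $D$ impose $2n$ conditions on $V$, because
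the fibers of $X$ are disjoint. Each further point imposes at least one
condition, as long as a nonzero section remains. Thus
\begin{equation}\label{ones}
b\le(e+2-n-g)_+.
\end{equation}
The second bound follows, since $d-m_1-m_2\ge2(e-1)-b$.
\end{proof}

\section{The classification of scrolls of maximal regularity}

Lines of large order come from subbundles of rank two of $F$.

\begin{prop}\label{lines}
Let $F_2\subset F$ be a subbundle of rank $2$ and degree $\delta\ge3$.
\begin{enumerate}
\item A line $L$ whose points are sections of $F_2$ has order at least
$\delta$.
\item If $F/F_2$ is filtered by line bundles of degree at most $c$, then
$\ell(X)\ge\delta$ or $\reg(X)\le m_1+c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The scheme $X\cap L$ is the zero scheme of a section of
$F_2\boxtimes\O_L(1)$ on $C\times L$. If it is finite, its length is
$c_2=\delta$. If $L$ lay in the fiber over $y$, then
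$F_2(-y)\boxtimes\O_L(1)$ would have a nowhere vanishing section, which
forces $\delta=2$. In the remaining case $L\subset X$ maps isomorphically
to $C$. Along $L$, the map $\pi^*\omega^{-1}\to\pi^*F(1)$ dual to
\eqref{conormal} is the derivative of $x$ at its zero, so it lands in
$\pi^*F_2(1)$. The quotient is a line subbundle of $N_X|_L$ of degree
$\delta$.

(2) If $\ell(X)<\delta$, then by (1) at most one point of $\P^r$ is a
section of $F_2$. Put $M'=(F/F_2)^*$ and take $A$ general with
$\chi(A)=m_1+c$. By Proposition~\ref{type},
$H^1(M\otimes A)=H^1(M'\otimes M\otimes A)=0$. Now apply Lemmas~\ref{pres}
and~\ref{EN}.
\end{proof}

\begin{theo}
A smooth scroll has regularity $d-e+1$ if and only if either $d\le e+2$, or
$g=0$ and there is a line of order $d-e+1$.
\end{theo}

\begin{proof}
We always have $\reg(X)\ge2$, with equality only if $d=e+1$ \cite{EG}. So
the conditions are sufficient, by Theorem~1. Conversely, suppose that
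$R=\reg(X)=d-e+1\ge4$. Theorem~2 gives $m_3=\dots=m_{e+1}=1$ and
$R=m_1+m_2$.

Assume first $g\ge1$. Since $b\ge e-1\geq 1$, inequality \eqref{ones} forces
$n=2$, $g=1$ and $b=e-1$. We use the standard facts on bundles over an
elliptic curve \cite{At}. The bundle $F$ is a sum of semistable bundles.
These are globally generated and nontrivial, so their slopes exceed $1$.
Let $F_0$ be the sum of those of slope less than $2$, with rank $\rho$ and
degree $d_0$. Then $e-1=b=2\rho-d_0<\rho$.

If $\rho=e$, then $h^0(F_0)=e+1<\dim V$. So some $x$ is a section of the
complementary line bundle, whose degree is at least $2$. This contradicts
smoothness. Hence $F=F_0$ and $d=e+3=r+1$. As $E$ is ample, $H^1(E)=0$ and
$V=H^0(E)$. Since $V$ separates two fibers, $H^1(E(-p-p'))=0$, so the
slopes of $E$ are at least $2$. Therefore
$H^1(M\otimes E)=\operatorname{Hom}(E,F)^*=0$, and $S^2V\to H^0(S^2E)$ is
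surjective. With $H^1(E)=0$ and (C), this shows that $X$ is $3$-regular, a
contradiction.

Thus $g=0$ and $F=\bigoplus\O(m_i)$. If $m_2\ge2$, apply
Proposition~\ref{lines}(2) to $\O(m_1)\oplus\O(m_2)$ with $c=1$. It gives
$\ell(X)\ge R$.

If $m_2=1$, let $\bar F=F/\O(m_1)=\O(1)^e$ and
$\bar E=(V\otimes\O)/\bar F^*$. Then $V=H^0(\bar E)$ and
$E=\bar E/\O(-m_1)$, so for $k\geq 1$
$$H^1(\I_X(k))=H^1\bigl(\P^1,S^{k-1}\bar E\otimes\O(-m_1)\bigr).$$
As $\O_X$ is $1$-regular, this group is nonzero for $k=R-2=m_1-1\ge2$. So
$\bar E$ has a summand of degree $0$ or $1$. A trivial summand would give a
point that is a section of $\O(m_1)$, contradicting smoothness. A summand
$\O(1)$ gives a line $L$ such that $\hat L\otimes\O\to\bar F$ has rank one.
The saturation of the image has positive degree, and its preimage in $F$
has degree at least $m_1+1=R$. We conclude by Proposition~\ref{lines}(1).
\end{proof}

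When the line is not contained in $X$, the scroll is one of those
constructed in \cite[Theorem 1]{B}. The other case occurs in every
dimension; for surfaces, compare \cite{BLPS}.

\begin{ex}
On $\P^1$ let $\bar E=\O(1)\oplus\bigoplus_{i=1}^n\O(a_i)$ with all
$a_i\ge2$. Let $E=\bar E/\O(-m)$, where $m\ge2$ and $\O(-m)$ is a subbundle
of $\bigoplus\O(a_i)$. Then $X=\P(E)$ is a divisor of the rational normal
scroll $\P(\bar E)$, and it contains the line $\P(\O(1))$. By the end of
the last proof this line has order $m+1=d-e+1$. Since $\P(\bar E)$ is cut
out by quadrics and its other lines lie in fibers, every trisecant line of
$X$ is contained in $X$.
\end{ex}

\section{Scrolls of large regularity}

\begin{theo}
If a smooth scroll satisfies $\reg(X)\ge(2d+n+8)/3$, then
$\reg(X)=\ell(X)$.
\end{theo}

We first realize $X$ as a divisor on a scroll of dimension $n+1$, whose
image $Y$ may be singular. The regularity of $X$ is then controlled by
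alternating cohomology on the multiple loci of $Y$, somewhat as in the
topological work of Goryunov and Mond \cite{GM}. We kill this cohomology
with the quadrics that contain three rulings of $Y$. This is the origin of
the ratio $2/3$.

Put $R=\reg(X)$ and assume throughout that
$$3R\ge2d+n+8\qquad\text{and}\qquad\ell(X)\le R-1.$$
We shall prove that $X$ is $(R-1)$-regular, which is absurd.

\begin{lem}\label{sub}
The bundle $F$ has a line subbundle $F_1$ of degree $m=m_1$, and
$m\ge2R-d-1>d/3$.
\end{lem}

\begin{proof}
We claim that $R\le d-m_2+1$. If $m_2\le m_3+1$, then
$R\le m_1+m_3+1\le d-m_2+1$ by Theorem~2. Otherwise
Proposition~\ref{type} gives a subbundle $F_2$ of degree $m_1+m_2\ge R$. By
(B), Proposition~\ref{lines}(2) applies with $c=d-m_1-m_2$, and the claim
follows. Hence $m_1\ge R-m_2\ge2R-d-1$ and $m_1-m_2\ge3R-2d-2\ge2$. Apply
Proposition~\ref{type} again.
\end{proof}

Put $\bar F=F/F_1$, $\bar M=\bar F^*$ and $\bar E=(V\otimes\O_C)/\bar M$.
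The bundles $\bar F$ and $\bar E$ have ranks $e$ and $n+1$, and both have
degree $a=d-m<2m$. For $x\in\P^r$ let $\bar x$ be the induced section of
$\bar F$. It is nonzero, because $m\ge2$ and $X$ is smooth. Let $Z(x)$ be
its divisor of zeros. The morphism $\mu\colon\P(\bar E)\to\P^r$ is finite,
with fiber $Z(x)$ over $x$. For $y\in C$ and $j\ge1$ set
$$\Pi_y=\P(\bar E_y)\simeq\P^n,\qquad Y_j=\{x:\deg Z(x)\ge j\}.$$
Thus $Y=Y_1$ is the union of the $\Pi_y$, and it has dimension $n+1$.

\begin{lem}\label{disj}
Two general spaces $\Pi_y$ are disjoint. Moreover $a\ge n+1$ and
$\dim Y_2\le2$.
\end{lem}

\begin{proof}
For a bundle $G$ on $C$, let $G^{[2]}$ be the bundle on $C\times C$ with
fiber $H^0(G|_{y+z})$ at $(y,z)$. Since $X$ is smooth, $V^*\otimes\O$ is a
subbundle of $F^{[2]}$. The kernel $\mathcal K$ of
$V^*\otimes\O\to\bar F^{[2]}$ is reflexive, hence locally free. Outside a
finite set it is a subbundle of $V^*\otimes\O$, and so of $F_1^{[2]}$. We
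must show that $\mathcal K=0$. Let $\Delta$ be the diagonal and $f$ the sum
of the two classes of fibers. Then $c_1(F_1^{[2]})=mf-\Delta$ and
$c_2(F_1^{[2]})=m^2-m$.

If $\mathcal K$ has rank $2$, then $\mathcal K=F_1^{[2]}$. This has degree
$m-1>0$ on a fiber, which is impossible for a subsheaf of a trivial bundle.

Suppose that $\mathcal K=\O(-H)$. The inclusion in $V^*\otimes\O$ defines a
linear system in $|H|$ with finite base scheme. So $H$ is nef, and the base
scheme has length at most $H^2$. It is also the zero scheme of the section
of $F_1^{[2]}(H)$. Hence $c_2(F_1^{[2]}(H))\le H^2$, that is,
$$H\cdot\Delta\ge mH\cdot f+m^2-m.$$
On the other hand, the map $\bar M_y\to\bar E_z$ has generic rank $n\ge2$
and vanishes on $\Delta$. Its second exterior power is a nonzero section of
$\wedge^2\bar F\boxtimes\wedge^2\bar E(-2\Delta)$. Wedging with suitable
global sections of $\bar F$ and $\bar E$, we get a nonzero section of
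$\det\bar F\boxtimes\det\bar E(-2\Delta)$. So
$2H\cdot\Delta\le aH\cdot f\le2mH\cdot f$, a contradiction.

Thus $\mathcal K=0$. It follows that $r\ge2n+1$, so $a\ge e\ge n+1$. The
pairs $(y,z)$ such that some $\bar x$ vanishes on $y+z$ form a set of
dimension at most $1$. For each pair, the space of such $x$ injects into
the two-dimensional space $H^0(F_1|_{y+z})$. Hence $\dim Y_2\le2$.
\end{proof}

For a line bundle $B$ on $C$, let $\B$ be the direct image by $\mu$ of its
pull back to $\P(\bar E)$. For $1\le t\le a$ put
$$P_{t,l}(B)=H^1\bigl(\P^r,\Lambda^t\B(l)\bigr).$$
The sum of these groups over $l$ is a graded module over $S=\Sym V$.

\begin{lem}\label{mult}
There is a finite set $C_0\subset C$ such that the following hold for
every $B$.
\begin{enumerate}
\item $H^q(\Lambda^t\B(l))=0$ for $q\ge2$ and $l+q\ge1$.
\item Let $D$ be a reduced divisor disjoint from $C_0$, and let $l\ge1$. If
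$P_{t,l}(B(D))=0$, then every form vanishing on $\bigcup_{p\in D}\Pi_p$
annihilates $P_{t,l}(B)$.
\item $P_{t,l+1}(B)=V\cdot P_{t,l}(B)$ for $l\ge1$.
\item If the base locus of $U\subset S^2V$ meets $Y_t$ in a finite set,
then $P_{t,l+2}(B)=U\cdot P_{t,l}(B)$ for $l\ge n$.
\end{enumerate}
For $t=1$, statements (2) and (3) also hold with $l=0$.
\end{lem}

\begin{proof}
Let $\mathcal K_\bullet$ be the Koszul complex on $C^t\times\P^r$ of
$\bigoplus_i\mathrm{pr}_i^*\bar M\boxtimes\O(-1)\to\O$, and let $\varpi$ be
the projection to $C^t$. By the K\"unneth formula,
$$R\Gamma(\B^{\otimes t}(l))=
R\Gamma\bigl(C^t,R\varpi_*\mathcal K_\bullet(l)\otimes B^{\boxtimes t}\bigr),$$
compatibly with permutations and with multiplication by forms. The complex
$R\varpi_*\mathcal K_\bullet(l)$ is supported on
$\Xi_t=\{(y_i):\bigcap\Pi_{y_i}\ne\emptyset\}$. By Lemma~\ref{disj} no
projection $\Xi_t\to C^2$ is dominant, so $\dim\Xi_t\le1$.

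The term $\mathcal K_i$ contributes through $H^0(\O(l-i))$ in degree $-i$.
If $i>l+r$, it contributes through $H^r(\O(l-i))$ in degree $r-i\le-l-1$.
This proves (1). For $l\ge1$ it also shows that there are no cohomology
sheaves in positive degree, and that the one in degree $0$ is
$S^l\mathcal E$, where
$\mathcal E=\coker(\bigoplus\mathrm{pr}_i^*\bar M\to V\otimes\O_{C^t})$.

Let $\W_l(B)$ be the alternating part of the direct image of
$S^l\mathcal E\otimes B^{\boxtimes t}$ on the symmetric product $C^{(t)}$.
For $l\ge1$ its support has dimension at most $1$, and
$$P_{t,l}(B)=H^1\bigl(C^{(t)},\W_l(B)\bigr).$$
For $t=1$ this is clear for $l=0$ too. If $C'\subset C$ is an affine open
set, the module of sections of $\W(B)=\bigoplus_{l\ge0}\W_l(B)$ over
$C'^{(t)}$ is
\begin{equation}\label{wedge}
\wedge^t_S\,\Gamma(C',\Sym\bar E\otimes B).
\end{equation}

(2) Let $C_0$ be the finite set of points $p$ such that a coordinate is
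constantly equal to $p$ on some curve in some $\Xi_t$, $t\le a$. The kernel
of $\W_l(B)\to\W_l(B(D))$ and its cokernel $\mathcal R_l$ then have finite
support. So there is an exact sequence, compatible with multiplication by
forms,
$$H^0(\mathcal R_l)\to P_{t,l}(B)\to P_{t,l}(B(D)).$$
By \eqref{wedge}, $\bigoplus_l\mathcal R_l$ is locally a quotient of a
tensor product over $S$ with one factor $\bigoplus_{p\in D}\Sym\bar E_p$.
It is therefore killed by the forms in question.

(3) The map $V\otimes\W_l(B)\to\W_{l+1}(B)$ is surjective, and $H^1$ is
right exact on sheaves of dimension at most $1$.

(4) The sheaf $\W_0(B)$ is a line bundle, and $\W(B)$ is the quotient of
$\W_0(B)\otimes S$ by linear relations. So the fiber of $\W(B)$ at
$D\in C^{(t)}$ is the coordinate ring of a linear space $\Pi_D$, possibly
empty. Let $x\in\Pi_D$. Taking the fiber of \eqref{wedge} at $x$, we see
that $\deg Z(x)\ge t$ and that $D$ is supported on $Z(x)$. Hence
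$\dim\Pi_D\le n$, and for all but finitely many $D$ the quadrics of $U$
have no common zero on $\Pi_D$. They then contain a maximal regular
sequence of its coordinate ring, so they generate all forms of degree at
least $n+2$ there. By Nakayama's lemma,
$U\otimes\W_l(B)\to\W_{l+2}(B)$ has a cokernel of finite support. Take
$H^1$.
\end{proof}

\begin{lem}\label{van}
If $B$ is general with $\chi(B)=\chi$, then $P_{t,l}(B)=0$ for
$l\ge t-1+(-\chi)_+$.
\end{lem}

\begin{proof}
If $\chi\ge0$, then $\B$ is $1$-regular, so $\B^{\otimes t}$ is $k$-regular
for all $k\ge t$. For $\chi<0$ we use descending induction on $\chi$.
Finitely many of the spaces $\bar M_p$ with $p\notin C_0$ span $V$, and for
these $p$ we have $P_{t,l-1}(B(p))=0$. By Lemma~\ref{mult}(2), $V$
annihilates $P_{t,l-1}(B)$. Conclude by Lemma~\ref{mult}(3).
\end{proof}

\begin{lem}\label{gen}
Let $U\subset S^2V$ be a subspace, possibly zero, with base locus $\Sigma$.
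Let $l\ge n+2$, $\chi\in\mathbb Z$ and $\tau=l+\chi+1$. Assume that
$\Sigma\cap Y_j$ is finite for all $j>\tau_+$. If $\chi\ge1$, assume also
that $\dim(\Sigma\cap Y_\tau)\le1$. Then for general $B$ with
$\chi(B)=\chi$,
$$P_{t,l}(B)=U\cdot P_{t,l-2}(B)\qquad(1\le t\le a).$$
\end{lem}

\begin{proof}
If $\chi\le0$, use Lemma~\ref{van} for $t\le\tau$ and Lemma~\ref{mult}(4)
for $t>\tau$. Let $\chi\ge1$. By Lemma~\ref{van}, $P_{t,l}(B)=0$ for
$t\le l+1$. By induction on $t$, it is enough to prove that for $t\ge l+2$
\begin{equation}\label{step}
P_{t,l}(B)=U\cdot P_{t,l-2}(B)+H^0(B)\wedge P_{t-1,l}(B).
\end{equation}

Let $\mathcal C$ be the cone of $H^0(B)\otimes\O_{\P^r}\to\B$. At a point
$x$, a minimal free complex representing $\mathcal C$ has rank
$\gamma(x)=h^1(B(-Z(x)))$ in degree $0$. The $t$-th exterior power of this
complex is zero in homological degrees less than $t-\gamma(x)$. So
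$\HH_i(\Lambda^t\mathcal C)$ is supported on $\{\gamma\ge t-i\}$. We claim
that
\begin{equation}\label{dim}
\dim\bigl(\Sigma\cap\{\gamma\ge t-i\}\bigr)\le i\qquad(0\le i<t).
\end{equation}
Let $T_j=\Sigma\cap(Y_j\setminus Y_{j+1})$. Finite strata $T_j$ can be
ignored. For the others we have
$$\dim T_j+j\le\tau+1\le t+\chi,$$
by the hypotheses and because $\dim Y_1=n+1$ and $\dim Y_2\le2$. For
$x\in T_j$ we have $\gamma(x)=h^0(\omega\otimes B^{-1}(Z(x)))$, and this
line bundle has degree $g-1+j-\chi$. By the Abel map, the line bundles of
this degree with $h^0\ge k\geq 1$ form a set of dimension at most
$g+j-\chi-k$. So the pairs $(x,B)$ with $x\in T_j$ and $\gamma(x)\ge k$ form
a set of dimension at most $\dim T_j+g+j-\chi-k\le g+t-k$. Its fiber over a
general $B$ has dimension at most $t-k$. This proves \eqref{dim}.

The complex $\Lambda^t\mathcal C$ is filtered with graded pieces
$S^\alpha H^0(B)\otimes\Lambda^{t-\alpha}\B[\alpha]$. Let $\mathcal G$ be
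the subcomplex given by $\alpha\le t-1$. It is supported on $Y$, and it has
the same homology as $\Lambda^t\mathcal C$ in degrees $i\le t-2$, in
particular for $i\le n$. Let $\mathcal G'$ be the tensor product of
$\mathcal G$ with the Koszul complex of $U\otimes\O(-2)\to\O$. The support
of $\HH_i(\mathcal G')$ has dimension at most $i$: for $i\le n$ by
\eqref{dim}, and for $i>n$ because it lies in $Y$. Hence
$H^1(\mathcal G'(l))=0$.

Now filter $\mathcal G'$ by $p=\alpha+\beta$. The graded pieces are the
sums of the complexes
$$S^\alpha H^0(B)\otimes\wedge^\beta U\otimes
\Lambda^{t-\alpha}\B(-2\beta)[p].$$
For $p\ge2$ we have $H^p(\Lambda^{t-\alpha}\B(l-2\beta))=0$. This holds by
dimension if $p>n+1$, and otherwise by Lemma~\ref{mult}(1), since
$l-2\beta+p\ge l-p\ge1$. Therefore $P_{t,l}(B)$, which is $H^1$ of the
piece $p=0$, is the image of the connecting map from the piece $p=1$. This
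is \eqref{step}.
\end{proof}

From now on $U$ is the span of the quadrics that contain
$\Pi_{p_1}\cup\Pi_{p_2}\cup\Pi_{p_3}$ for some distinct points
$p_i\notin C_0$, and $\Sigma$ is its base locus. Put $\tau_0=R-1-m$.

\begin{lem}\label{dir}
Let $j\ge1$.
\begin{enumerate}
\item If $j>\tau_0$, then $\Sigma\cap Y_j=\emptyset$.
\item If $j>\max(\tau_0,a/2)$, then $Y_j$ has at most one point.
\item If $a>m$, then $\tau_0>a/3$ and $\dim(\Sigma\cap Y_{\tau_0})\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a line $L$ a \emph{directrix} if it meets every $\Pi_y$. This means
that $\hat L\otimes\O\to\bar F$ has rank one. Let $F_L$ be the saturation
of the image. Then $\deg Z(x)=\deg F_L$ for all $x\in L$. Applying
Proposition~\ref{lines}(1) to the preimage of $F_L$ in $F$, we get
$m+\deg F_L\le\ell(X)$, and so
\begin{equation}\label{short}
\deg F_L\le\tau_0.
\end{equation}

(1) By \eqref{short} it suffices to show that each $x\in\Sigma$ lies on a
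directrix. Take general $p_1,p_2,p_3$. The spaces $\Pi_i=\Pi_{p_i}$ are
pairwise disjoint and do not contain $x$. The point $x$ lies in the span of
$\Pi_1$ and $\Pi_2$, for otherwise a product of two linear forms would
belong to $U$ and be nonzero at $x$. Write $x=v+w$ with $v\in\hat\Pi_1$ and
$w\in\hat\Pi_2$, both nonzero.

Every quadric containing the three spaces vanishes at $x$. So
$x^2=f_1+f_2+f_3$ with $f_i\in S^2\hat\Pi_i$. Project these symmetric
tensors to $(V^*/\hat\Pi_2)\otimes(V^*/\hat\Pi_1)$. Then $f_3$ maps to the
class of $v\otimes w$. As $\hat\Pi_3$ injects into both quotients,
$f_3=z^2$ for some nonzero $z\in\hat\Pi_3$. Moreover $z\equiv cv$ modulo
$\hat\Pi_2$ and $z\equiv c'w$ modulo $\hat\Pi_1$, for scalars $c,c'$. Hence
$z=cv+c'w$. The line spanned by $v$ and $w$ contains $x$, meets $\Pi_3$,
and does not depend on $p_3$. It is a directrix.

(2) Let $x\ne x'$ be points of $Y_j$. By \eqref{short} the line joining
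them is not a directrix. So $\O(Z(x))\oplus\O(Z(x'))$ injects into
$\bar F$. The quotient is globally generated, whence $2j\le a$.

(3) We have $\tau_0>\frac23(a+m)-m>a/3$. Suppose the second assertion
fails. Then infinitely many directrices have $\deg F_L=\tau_0$. Fix
pairwise disjoint $\Pi_1,\Pi_2,\Pi_3$. Each directrix is spanned by vectors
$v\in\hat\Pi_1$ and $w\in\hat\Pi_2$ with $v-w\in\hat\Pi_3$. We have
$\bar v=\varphi\bar w$ for a rational function $\varphi$ that depends only
on the directrix.

Consider a minimal linear relation $\sum c_iw_i=0$ among the vectors $w$ of
some directrices. Then $\sum c_iv_i\in\hat\Pi_1\cap\hat\Pi_3=0$. So
$\sum c_i\varphi_i(y)w_i\in\hat\Pi_2\cap\hat\Pi_y=0$ for general $y$, and
by minimality the $\varphi_i$ coincide. Thus only finitely many functions
$\varphi$ occur. Also $Z(w)$ is supported on the finite set of $y$ such
that $\Pi_y$ meets $\Pi_2$.

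Hence two distinct directrices, given by $(v,w)$ and $(v',w')$, have the
same $\varphi$ and the same divisor $Z=Z(w)=Z(w')$ of degree $\tau_0$. The
vectors $w,w'$ are independent, since a relation between them would hold
for $v,v'$ too. Any nonzero combination $w''$ of $w,w'$ spans a directrix
with the same combination of $v,v'$. So $Z(w'')=Z$ by \eqref{short}. This
means that $\O(Z)^{\oplus2}$ is a subbundle of $\bar F$.

The quotient has degree $a-2\tau_0<\tau_0$. By (B), $\bar F$ is then
filtered by line bundles of degree at most $\tau_0$. It follows that
$\psi(\tau_0)\le(m-\tau_0)_+$, that is, $m_2\le\tau_0$. Theorem~2 now gives
$R\le m+\tau_0=R-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 4]
For $k\ge0$ put
$$\chi_k=a-m+3k,\qquad l_k=R-2-a-2k,$$
so that $l_k+\chi_k+1=\tau_0+k$. Let $K\ge1$ be the least integer with
$\tau_0+K>a/2$. Lemma~\ref{sub} gives $l_0\ge3R-2d-3$. Since
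$K\le\max(1,a/2-\tau_0+1)$, we get
$$l_K\ge\min(l_0-2,\ l_0-a+2\tau_0-2)\ge3R-2d-6\ge n+2.$$

We show by descending induction on $k=K,\dots,0$ that $P_{t,l_k}(B)=0$ for
$1\le t\le a$ and for general $B$ with $\chi(B)=\chi_k$. For $k=K$, apply
Lemma~\ref{gen} to the zero space of quadrics; its hypotheses hold by
Lemma~\ref{dir}(2). Let $k<K$. Finitely many divisors $D=p_1+p_2+p_3$
provide quadrics spanning $U$, and each $B(D)$ is general with Euler
characteristic $\chi_{k+1}$. By induction and Lemma~\ref{mult}(2), $U$
annihilates $P_{t,l_k-2}(B)$. Lemma~\ref{gen} applies by
Lemma~\ref{dir}(1), together with Lemma~\ref{dir}(3) when $k=0$. It gives
$P_{t,l_k}(B)=0$.

Now take $A$ general with $\chi(A)=a\ge3$, and let $B=A\otimes F_1^{-1}$,
so that $\chi(B)=\chi_0$. By what precedes and Lemma~\ref{mult}(1),
$\Lambda^t\B$ is $(R-1-a)$-regular for $1\le t\le a$. This is clear for
$t=0$ as well.

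Let $\bar\A$ be the direct image by $\mu$ of the pull back of $A$. It is
$0$-regular, because the only nontrivial condition is
$H^1(A\otimes\det\bar E^{-1})=0$. So
$\bar\Z=\ker(H^0(A)\otimes\O_{\P^r}\to\bar\A)$ is $1$-regular. Let $\Z$ be
as in Lemma~\ref{det}, with $h=0$. The ideal of $X$ in $\P(\bar E)$ is the
pull back of $F_1^{-1}$ twisted by $\O(-1)$. This gives an exact sequence
$$0\to\bar\Z\to\Z\to\B(-1)\to0.$$
So $\Lambda^a\Z$ is filtered with graded pieces
$\Lambda^{a-t}\bar\Z\Lt(\Lambda^t\B)(-t)$. Each is a direct summand of
$\bar\Z^{\otimes(a-t)}\Lt(\Lambda^t\B)(-t)$, which is $(R-1)$-regular.
Hence $\Lambda^a\Z$ is $(R-1)$-regular. Since $R-1=a+l_0+1\ge a+n-1$,
Lemma~\ref{det}(2) shows that $X$ is $(R-1)$-regular. This contradiction
proves the theorem.
\end{proof}

\begin{ex}
On $\P^1$, let $J_k\simeq\O(k-1)^2$ be the bundle of $1$-jets of $\O(k)$.
Take $m\ge1$ and a general linear map
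$\lambda\colon H^0(\O(3))\to H^0(\O(m))$. Put
$$V^*=H^0(\O(3))\oplus H^0(\O(2))^{n-1},\qquad
\bar F=J_3\oplus J_2^{n-1},\qquad F=\O(m)\oplus\bar F.$$
The map $V^*\otimes\O\to F$ given by $\lambda$ and by the jets is
surjective. Its kernel is $E^*$, with $E=\O(m+4)\oplus\O(2)^{n-1}$, so
$d=m+2n+2$.

A section $\bar x$ vanishes on a divisor of degree $2$ only if $x$ is the
cube of a linear form. These cubes form a twisted cubic $\Gamma$. For each
of them, the vanishing of $\lambda(x)$ on that divisor imposes two
conditions on $\lambda$. Hence $X$ is a smooth scroll.

In $\P^1\times\Gamma$, the scheme $X\cap\Gamma$ is the intersection of
twice the diagonal with a curve of bidegree $(m,3)$. It has length $2m+6$,
and therefore
$$\reg(X)\ge\frac{2m+6}3=\frac{2d-4n+2}3.$$

On the other hand, two independent polynomials have a nonzero Wronskian. So
$\hat L\otimes\O\to\bar F$ is generically injective for every line $L$. If
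$L\not\subset X$, the length of $X\cap L$ is that of the cokernel of
$M\to\hat L^*\otimes\O$, which is thus at most $\deg\bar F=2n+2$. A line in
$X$ lies in a fiber, since $E$ has no quotient $\O(1)$, and it has order at
most $2$ by \eqref{conormal}. So $\ell(X)\le2n+2$ for all $m$, and the
coefficient $2/3$ in Theorem~4 cannot be lowered.
\end{ex}

\end{document}
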